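# Folding of the Triangular Lattice with Quenched Creases: Exact Magnetization Plateau and First-Order Unfolding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider planar foldings of the triangular lattice with a bending rigidity $\pm K$ whose sign records the creases of an earlier random folding. A field $h$ is coupled to the projected area. The phase diagram of this model was obtained by Di Francesco, Guitter and Mori in the cluster variation approximation. We treat the model without approximation. For $K\ge 0.588$ we prove that the frozen phase does not respond to the field at all up to a critical field, where the magnetization jumps from exactly zero. We bound the boundary of the flat phase from both sides. For strongly creased sheets we prove that the two boundaries are a single first-order line, which we determine exactly. We also show that the approximate ground-state energies for unconstrained disorder cannot be attained.

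## 1. Introduction

The planar folding of the triangular lattice was introduced by Kantor and Jarić [1] as a discrete model of a phantom membrane. It is equivalent to Baxter's three-colouring problem [2,3]. Transfer matrix data led Di Francesco and Guitter [4] to a *two-phase hypothesis*: the magnetization $M$ is exactly $0$ below a critical field and exactly $1$ above it. Later studies of the pure model were approximate or numerical [5–7].

Di Francesco, Guitter and Mori [8] added quenched creases left by an earlier folding. With the cluster variation method (CVM) they found a frozen phase for $K>0.166$, in which the sheet returns to its earlier state. In a field, they found a first-order line $h\simeq 2K$ between this phase and the flat one. Mori and Guitter [9] studied a three-dimensional version. The CVM has no error control, and the authors of [8] point out that it cannot tell a small magnetization from a vanishing one.

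In zero field, freezing at large $K$ follows from a routine Peierls argument. That argument does not extend to $h\neq0$, because a wall of length $\ell$ can reverse a region of area $\ell^2$. The answer then depends on the large-scale geometry of the earlier folding. Writing $p$ for the fraction of creased bonds, we prove the following.

1. For $K>K_0=\frac12\ln(1+\sqrt5)$, the equilibrium states are exactly independent of $h$ for $|h|<h_1$, where $h_1\ge c(K-K_0)$ and $c>0$. They are frozen and have $M=0$. At $h_1$ the magnetization jumps. This covers the uniform disorder of [8] and all its more strongly creased variants.
2. The flat phase begins at a field $h_2$ with $3pK\le h_2\le 3K/(2-p)+\frac12\ln2$. For $K\ge1.3$ the magnetization also jumps at $h_2$.
3. For an explicit class of strongly creased sheets, $h_1=h_2=3pK+O(e^{-12K})$. Thus the two-phase hypothesis holds for these disordered systems.

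The main new point is that an earlier folding which is *subdiffusive* forces $M=o(t)$, where $t$ is the density of infinite walls. We borrow the two-colour loops of [3,10], Gaussian domination [11] and reflection inequalities [12]. The idea of re-signing long contours to create a slope is due to Sheffield [13].

Section 2 defines the model. Section 3 contains the geometric estimates and returns to the pure model, which supplies the disorder. Section 4 derives the phase diagram. Section 5 treats other kinds of disorder, and Section 6 lists what remains open.

## 2. Foldings and Quenched Creases

### 2.1. The folding rules

Let $e_1,e_2,e_3$ be unit lattice vectors with sum zero. A folding is a continuous map $\varphi$ of the plane, taken up to translation, which is isometric on each triangle and preserves the lattice. We normalize it so that each bond vector $e_k$ is sent to one of $e_1,e_2,e_3$, called the colour of the bond. Foldings are then the bond colourings with three different colours around every triangle [2].

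The spin $\sigma_i=\pm1$ is the Jacobian of $\varphi$ on triangle $i$, and a bond is folded when $\sigma_i\sigma_j=-1$. A spin configuration comes from a folding if and only if the six spins around each vertex sum to $0$ mod $3$. This leaves eleven fold patterns at a vertex. A given bond is folded in six of them and unfolded in five.

Extensive quantities are counted per vertex, that is, per two triangles and three bonds. The folding entropy is $s_0=2\ln(1.20872\ldots)=0.3791\ldots$ [2,3]. This value is used only after Theorem 2 and in Section 5.

### 2.2. The disorder and the variational principle

Given an earlier folding $\tau$, whose folds are the *creases*, the Hamiltonian of [8] is
$$\mathcal H=-K\sum_{(ij)}\tau_i\tau_j\sigma_i\sigma_j-h\sum_i\sigma_i ,\qquad K>0 .$$
The law $P$ of $\tau$ is stationary and ergodic. The order parameters are $M=E\sigma_i$ and $F=E\sigma_i\tau_i$, averaged over up and down triangles.

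Let $Z_L$ be the partition function of an $L\times L$ rhombus $\Lambda_L$ with free boundary. For a stationary law $\rho$ of $(\sigma,\tau)$ with marginal $P$, let $s(\rho)$ be the entropy of $\sigma$ given $\tau$. Let $d$ be the density of bonds with $\sigma_i\sigma_j\ne\tau_i\tau_j$. The relative variational principle [14] reads
$$\pi(K,h):=\lim L^{-2}E\ln Z_L=\max_\rho\Phi_{K,h}(\rho),\qquad \Phi_{K,h}=s(\rho)+K(3-2d)+2hM. \tag{1}$$
This is the functional that the CVM truncates. Its maximizers are the *equilibrium states*. We use the following standard facts.

- The function $\pi$ is even and convex in $h$, and $2M$ is a subgradient in any equilibrium state. Ergodic components of equilibrium states are equilibrium states.
- Gibbs' inequality holds: for a random $X$ with finitely many values, $H(X)+Ef(X)\le\ln\sum_x e^{f(x)}$, where $H$ is the entropy.
- Suppose laws on growing boxes have entropy $s_0+o(1)$ per vertex. Then every limit of their translation averages has entropy $s_0$, and so do almost all its ergodic components.
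- For finite-range constraints and interactions, every equilibrium state is a Gibbs measure given $\tau$. This is the relative Lanford–Ruelle theorem [15].

As in [8], we draw $\tau$ from the pure model in zero field, at a rigidity $-\kappa\le0$.

- For $\kappa>0$, $P$ is any ergodic equilibrium state of that model.
- For $\kappa=0$, take the uniform law on foldings of $\Lambda_L$, average it over translations, and pass to a subsequential limit. Then $P$ is an ergodic component of the limit, and our statements hold for almost every component.

The case $\kappa=0$ is the main case of [8], called $\alpha=2$ there. Positive $\kappa$ corresponds to $\alpha>2$.

## 3. Geometric Estimates

### 3.1. Tilt and magnetization

For an ergodic law of $\sigma$, define the *tilt* $A=E\nabla\varphi_\sigma$. The maps $\varphi_\sigma(Lx)/L$ are $1$-Lipschitz, and their gradients converge weakly to $A$ by the ergodic theorem. Hence, almost surely,
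$$\varphi_\sigma(x)-\varphi_\sigma(0)=Ax+o(|x|). \tag{2}$$

**Lemma 1.** *Let $p_\sigma$ be the fraction of folded bonds and $\mu=\sqrt{|M|}$. Then $\mu\le\max_k|Ae_k|$ and $\mu\le1-p_\sigma$. The entropy of $\sigma$ is at most $p_\sigma\ln2$.*

*Proof.* The integral of the Jacobian over a box is $\frac12\oint\varphi_\sigma\wedge d\varphi_\sigma$, so (2) gives $M=\det A$. The equilateral triangle has the largest area for its perimeter. Therefore $\mu$ is at most the mean factor by which $A$ stretches the sides of any equilateral triangle. This gives the first bound.

The two vertices opposite a bond are at distance $\sqrt3$. Their images coincide if the bond is folded, and are at distance $\sqrt3$ otherwise. So $A$ stretches this direction by at most the probability that the bond is unfolded. Averaging over the three directions gives the second bound.

Finally, scan the vertices in increasing order along $e_k$. At a vertex $v$, four spins are known, and the two along the bond $(v,v+e_k)$ are new. The constraint fixes their sum, since $-2,0,2$ are distinct mod $3$. There is a choice, between two options, only when that bond is folded. Average over $k$. ∎

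### 3.2. Walls

Call a bond a *wall* if $\sigma_i\sigma_j\ne\tau_i\tau_j$. A *cluster* is a connected component of walls, two walls being adjacent when they share a vertex. Erasing any set of clusters gives the wall set of another folding, because each vertex then carries either the pattern of $\sigma$ or that of $\tau$.

On each triangle, $\varphi_\sigma=g\circ\varphi_\tau$ for an isometry $g$. This isometry changes only across a wall, by the reflection in the line containing the image of that wall under $\varphi_\tau$.

Put $x=e^{-2K}$ and $\lambda=2x+4x^2$, so that $\lambda=1$ at $K=K_0$. In $\Lambda_L$, let $\Gamma$ be the union of the clusters that touch the boundary.

**Lemma 2.** *Fix $\tau$. A finite cluster has at least six vertices. The sum of $x^{|\gamma|}$ over possible clusters $\gamma$ with $n$ vertices is at most $\lambda^n$ if they must contain a given bond, and at most $n\lambda^n$ if they must enclose a given triangle. The sum of $e^{-2K_0|\Gamma|}$ over possible $\Gamma$ is at most $e^{O(L)}$.*

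*Proof.* The reflections met around a vertex multiply to the identity. So the number of walls there is even, and if it is two, their images lie on one line. Two sides of a triangle never have collinear images. Hence a given wall has at most two possible partners. At a corner of the convex hull of a finite cluster there must be two walls at $120^\circ$, so the hull has at least six corners.

Give a vertex with $2j$ walls the weight $x^j$. At most six patterns contain a given wall, and at most two of them have $j=1$. Their total weight is at most $\lambda$. Exploring a cluster one vertex at a time, always through a known wall, gives the bound $\lambda^n$. A cluster with $n$ vertices that encloses a triangle contains one of the first $n$ transverse bonds to its right in the same row. This gives $n\lambda^n$.

For $\Gamma$, first fix the walls incident to the boundary, in $e^{O(L)}$ ways. Then explore as before. At $K_0$ each step has total weight at most $1$. ∎

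For an ergodic $\rho$, let $t\in[0,3]$ be the density of bonds in infinite clusters. Then $|\Gamma|/L^2\to t$ almost surely.

**Lemma 3.** *For ergodic $\rho$,*
$$\Phi_{K,h}(\rho)\le\pi(K,0)-2(K-K_0)\,t+2hM. \tag{3}$$

*Proof.* Erasing $\Gamma$ multiplies the zero-field weight by $e^{2K|\Gamma|}$. Given $\Gamma$, the erasure is injective on fold sets. By Lemma 2,
$$\sum_\sigma e^{-\mathcal H_{h=0}+2(K-K_0)|\Gamma|}\le e^{O(L)}Z_L(K,0).$$
Apply Gibbs' inequality to $\rho$ given $\tau$, average, and divide by $L^2$. ∎

Next we bound the magnetization that infinite walls can produce. Define
$$y_k=4^{-k}\max_{j}E\,|\varphi_\tau(2^ke_j)-\varphi_\tau(0)|^4 .$$
Call $P$ *subdiffusive* if $y_k\to0$. Call it *$(\Delta,V)$-confined* if there is a stationary field $D\ge0$ with $ED^2\le V$ such that, for all vertices $v,v'$,
$$|\varphi_\tau(v)-\varphi_\tau(v')|\le\Delta+D(v)+D(v').$$

**Lemma 4.** *Let $\rho$ be ergodic.*

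*(a) If $P$ is subdiffusive, then $|M|\le t\,\omega(t)$. Here $\omega$ is a bounded function depending only on $P$, and $\omega(t)\to0$ as $t\to0$.*

*(b) If $P$ is $(\Delta,V)$-confined, then $\mu\le\Delta t+2\sqrt{tV}$.*

*Proof.* Let $e=e_j$, and take $\Lambda_L$ with a side along $e$. Erase all clusters outside $\Gamma$. This does not change $\varphi_\sigma$ on the boundary.

Cut the lattice lines parallel to $e$ at the vertices of $\Gamma$. Each interior vertex of $\Gamma$ carries at least two walls, so there are at most $(t+o(1))L^2$ pieces $I$. Along a piece, $g$ is constant. Write $\varphi_\tau(I)$ for the increment of $\varphi_\tau$ along $I$. Summing (2) over the lines gives
$$|Ae|\le L^{-2}\sum_I|\varphi_\tau(I)|+o(1). \tag{4}$$
Part (b) follows from (4), Cauchy–Schwarz, the ergodic theorem and Lemma 1.

For (a), cut the lines further along a grid of spacing $2^m$. There are now at most $n=(t+2^{-m}+o(1))L^2$ pieces. Each is a union of dyadic intervals, at most two of each length $2^k$ with $k\le m$. By Hölder's inequality, length $2^k$ contributes at most
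$$(2n)^{3/4}\Big(\sum_{I\text{ dyadic of length }2^k}|\varphi_\tau(I)|^4\Big)^{1/4}.$$
Averaged over the $2^m$ positions of the grid, the inner sum is at most $(2^ky_k+o(1))L^2$. By concavity,
$$|Ae|\le\big(2t+2^{1-m}\big)^{3/4}\sum_{k=0}^m(2^ky_k)^{1/4}.$$
If $t=0$, letting $m\to\infty$ gives $A=0$. Otherwise take the least $m\ge0$ with $2^{-m}\le t$, so that $2^m\le3/t$. Then
$$|Ae|\le4\sqrt t\,\sum_{k=0}^m2^{-(m-k)/4}y_k^{1/4}.$$
The last sum is bounded and tends to $0$ as $m\to\infty$. Lemma 1 concludes the proof. ∎

### 3.3. Pure case: the earlier folding is subdiffusive

**Proposition 5.** *For every $\kappa\ge0$, the law $P$ of Section 2.2 is subdiffusive.*

Both cases use mirror images in lattice lines. The mirror image of a colouring corresponds to $\varphi$ composed with the reflection. If $T$ is the transfer operator of a row, then $T^*$ is that of the mirror row. Also $\|T\|^{2L}\le\mathrm{Tr}\,(TT^*)^L$, so
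$$\|T\|^{2L}\le\text{the free partition function of }2L\text{ alternately mirrored rows}. \tag{5}$$

**Proof for $\kappa>0$.** For a bond $b$, let $\delta_b$ be the difference between the images of its two opposite vertices. Up to a constant, the pure weight is $w=\exp(-\beta\sum_b|\delta_b|^2)$ with $\beta=2\kappa/3$. Let $\psi=\lim L^{-2}\ln\sum w$.

Replace $\delta_b$ by $\delta_b-z_b$ on the horizontal bonds, with arbitrary vectors $z_b$. Write
$$e^{-\beta|\delta_b-z_b|^2}=\int e^{ik\cdot\delta_b}\,e^{-ik\cdot z_b}\,\gamma(dk),$$
where $\gamma$ is a Gaussian probability measure. Measure the two opposite vertices from the image of the midpoint of $b$. Then $e^{ik\cdot\delta_b}$ splits into one factor for each adjacent row.

This defines a row operator $T$ on square-integrable functions of the colours and the variables $k$ along a line. The shifts $z_b$ only insert unitary multiplications between successive factors $T$. By (5), $\|T\|\le e^{L\psi+o(L)}$. Hence every shifted partition function is at most $e^{L^2\psi+o(L^2)}$, uniformly in the shifts.

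Let $R$ be a finite set of horizontal bonds and $\theta$ a vector. The shift $z_b=\theta/2\beta$ on $R$ multiplies $w$ by
$$Y=\exp\Big(\theta\cdot\sum_{b\in R}\delta_b-\frac{|\theta|^2|R|}{4\beta}\Big).$$
Place disjoint translates of $R$ with positive density. Then $\sum w\prod_j(1-\varepsilon+\varepsilon Y_j)$ is a convex combination of shifted partition functions. Since $P$ attains $\psi$, Gibbs' inequality gives $E\ln(1-\varepsilon+\varepsilon Y)\le0$. Letting $\varepsilon\to0$ yields $EY\le1$. In particular,
$$\Big\|\sum_{b\in R}\delta_b\Big\|_4\le C\sqrt{|R|},$$
and the same holds for the other two bond directions.

Along a column perpendicular to the bonds, the sum telescopes. Every lattice vector is a sum of two such perpendicular displacements and a bounded one. Hence $\|\varphi_\tau(z)-\varphi_\tau(0)\|_4\le C|z|^{1/2}$.

Now let $R$ consist of $n$ adjacent columns of height $r$. The mean of their increments has norm at most $C\sqrt{r/n}$. By the bound just proved, this mean differs from the increment of the first column by at most $C\sqrt n$. Taking $n\approx\sqrt r$ gives $\|\varphi_\tau(z)-\varphi_\tau(0)\|_4\le C|z|^{1/4}$. Thus $y_k\le C2^{-k}$. ∎

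**Proof for $\kappa=0$.** Fix a colour. Let $u$ be the component of $\varphi_\tau$ perpendicular to that colour, scaled so that its increments are $0,\pm1$. It suffices to treat $u$, since two such components determine $\varphi_\tau$.

In each triangle, join the midpoints of the two bonds of the other colours. This produces disjoint *curves*, across each of which $u$ jumps by a constant sign. Exchanging the two colours along a curve reverses that sign. Under the uniform law on a free domain, the signs are therefore independent and fair given the curves. With a fixed boundary colouring, the same holds for the closed curves.

*Step 1. In an ergodic law of entropy $s_0$, the mean slope of $u$ is zero.*

Tile the plane by triangular cells of side $\ell$. A periodic *penalty* $G$ assigns to each cell a nonnegative function of its colouring. Let $S(G)\le s_0$ be the limit of $\ln\sum e^{-\sum G}$ per vertex.

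Suppose $G$ has a period of $n$ rows of cells in some direction. Let $G^{(j)}$ be obtained by reflecting row $j$ repeatedly. Bounding a product of transfer matrices by the product of their norms and using (5) gives $S(G)\le\frac1n\sum_jS(G^{(j)})$. Hence, for each $j$,
$$s_0-S(G)\ge\tfrac1n\big(s_0-S(G^{(j)})\big). \tag{6}$$

Suppose the slope $\xi$ is nonzero, and put $\varepsilon=|\xi|/4$. Choose a cell with a corner $v$ whose two sides point within $60^\circ$ of $-\xi$. By (2), with probability tending to $1$ as $\ell\to\infty$, we have $u\le u(v)-\varepsilon\ell$ on the side opposite $v$. On each translate of this cell, let $G=\varepsilon\ell$ if that event fails and $G=0$ otherwise. Put $G=0$ on the other cells. Gibbs' inequality gives
$$s_0-S(G)=o(1/\ell).$$

Number the six cells at $v$ cyclically from $0$ to $5$, starting with the chosen one. Apply (6) three times, to the rows containing positions $(0,1,2)$, then $(4,5,0)$, then $(0,1,2)$. The penalties around $v$ become mirror copies of the original ones in the following order:
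$$012345\to012210\to000110\to000000 .$$
The periods involved do not depend on $\ell$. The final penalty $G'$ therefore also satisfies $s_0-S(G')=o(1/\ell)$.

On the hexagon around $v$, the penalty $G'$ is at least $\varepsilon\ell$ unless $u(v)$ exceeds every boundary value by $\varepsilon\ell$. Condition on the boundary colouring and on the curves. Then $u(v)$ equals some boundary value plus the signs of the closed curves around $v$, of which there are at most $\ell$. By Hoeffding's inequality, the conditional mean of $e^{-\sum G'}$ on the hexagon is at most $e^{-\varepsilon\ell}+e^{-\varepsilon^2\ell/2}$.

Disjoint translates of this hexagon have density of order $\ell^{-2}$, and are independent given their boundaries. So $s_0-S(G')\ge c/\ell$, a contradiction.

*Step 2. Few curves separate distant points.*

Fix $e=e_j$. Restrict the colouring to the hexagon of radius $2r$ around a vertex $v$, and let $N_r(v)\le r$ count the curves separating $v$ from $v+re$. A curve separates these points exactly when it crosses the segment between them an odd number of times. So shrinking the domain can only increase the count. We claim that $EN_r=o(r)$ in every stationary law of entropy $s_0$.

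Suppose instead that $EN_r/r\to\theta>0$ along a subsequence. Take a parallelogram with length $r$ along $e$ and width $r'=\lfloor\theta r/4\rfloor$. Re-sign its $O(r)$ open curves so that $u$ increases across each of them, moving away from a fixed left corner. This loses only $O(r)$ entropy.

At a boundary vertex, the new height relative to the corner is the number of curves separating the two. On the left side this number is at most $r'$. So the increment of $u$ along the row starting at $v$ is at least $N_r(v)-2r'$.

A limit of translation averages of these laws has entropy $s_0$ and mean slope at least $\theta/2$ along $e$. One of its ergodic components contradicts Step 1.

*Step 3. Fourth moments in each ergodic component.*

Work with the uniform law on $\Lambda_L$. Let $U$ be a rhombus of side at least $2^m$, far from the boundary. For $k\le m$ put
$$Y_k=\frac1{|U|}\sum_{v\in U}\frac{(u(v+2^ke)-u(v))^4}{4^k},\qquad B_k=\frac1{|U|}\sum_{v\in U}\frac{N_{2^k}(v)}{2^k}.$$
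Given the curves, each increment is a sum of at most $N_{2^k}(v)\le2^k$ independent signs. Hence the conditional mean of $Y_k$ is at most $3B_k$.

Let $a_j|U|$ be the number of bonds crossed by curve $j$ in the union of the segments $[v,v+2^me]$, $v\in U$. Then $\sum_ja_j\le2$. Reversing curve $j$ affects a fraction at most $\min(1,2^ka_j)$ of the increments in $Y_k$. It changes the fourth power of each by at most $C2^{3k/2}$ in $L^2$ norm. The Efron–Stein inequality [16] bounds a variance by the sum of the mean squared effects of the individual signs. It gives
$$\sum_{k\le m}\mathrm{Var}(Y_k\mid\text{curves})\le C\sum_j\sum_{k\ge0}2^{-k}\min(1,2^ka_j)^2\le4C\sum_ja_j\le8C .$$
Thus $E\sum_{k\le m}(Y_k-3B_k)_+^2\le8C$.

These observables are local, so the bound passes to the limiting law. Let $U$ grow, using the ergodic theorem, and then let $m\to\infty$. For almost every component $P$,
$$\sum_k\big(E_PY_k-3E_PB_k\big)_+^2<\infty .$$
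Step 2 gives $E_PB_k\to0$. Therefore $E_PY_k\to0$. ∎

## 4. Results for the Disordered System

### 4.1. Zero field

Call a state *frozen* if all clusters are finite and each triangle is enclosed by finitely many of them. The triangles enclosed by none then form a connected *sea*. On the sea, $\varphi_\sigma=g\circ\varphi_\tau$ with a single isometry $g$.

**Lemma 6.** *Let $K>K_0$ and $h=0$. Every ergodic equilibrium state is frozen, and a possible cluster $\gamma$ occurs with probability at most $x^{|\gamma|}$ given $\tau$. Moreover*
$$|F|\ge1-2\sum_{n\ge6}n\lambda^n,\qquad 0\le\pi(K,0)-3K\le3\sum_{n\ge6}\lambda^n=O(e^{-12K}).$$
*In particular $|F|>1/2$ for $K\ge0.85$.*

*Proof.* Inequality (3) forces $t=0$. Erasing a finite cluster is a local injective change, so the Gibbs property gives the bound $x^{|\gamma|}$. Lemma 2 and Borel–Cantelli show that the state is frozen. The product $\sigma_i\tau_i$ is constant on the sea, with a deterministic value by ergodicity. This gives the bound on $F$, and $\lambda<1/2$ for $K\ge0.85$.

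Taking $\sigma=\tau$ gives $\pi(K,0)\ge3K$. Dropping the condition that clusters be disjoint gives $Z_L\le e^{3KL^2+O(L)}\prod_\gamma(1+x^{|\gamma|})$, and hence the upper bound. ∎

### 4.2. The $(K,h)$ phase diagram

The flat state has $\Phi_{\rm flat}=3K(1-2p)+2h$. Define
$$h_1=\sup\{h:\pi(K,h)=\pi(K,0)\},\qquad h_2=\inf\{h\ge0:\pi(K,h)=\Phi_{\rm flat}\}.$$
Let $h_*$ be the field at which $\Phi_{\rm flat}=\pi(K,0)$, namely
$$h_*=3pK+\tfrac12\big(\pi(K,0)-3K\big). \tag{7}$$
This is the analogue of the two-phase formula of [4]. Since $\pi(K,h)\ge\max(\pi(K,0),\Phi_{\rm flat})$, we have $h_1\le h_*\le h_2$. Above $h_2$ every equilibrium state has $M=1$.

**Theorem 1 (plateau and first-order unfolding).** *Let $P$ be subdiffusive, for instance any of the laws with $\kappa\ge0$. There is $c=c(P)>0$ such that the following hold for all $K>K_0$.*

*(a) $h_1\ge c(K-K_0)$.*

*(b) For $|h|<h_1$, the equilibrium states are exactly those at $h=0$. They have $M=0$, and the ergodic ones are frozen as in Lemma 6.*

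*(c) There is $M_0>0$ such that every equilibrium state at $h>h_1$ has $M\ge M_0$.*

*Proof.* By Lemmas 3 and 4(a), for ergodic $\rho$ and $h\ge0$,
$$\Phi_{K,h}(\rho)\le\pi(K,0)-2t\,\big(K-K_0-h\,\omega(t)\big).$$
This proves (a) with $c=1/\sup\omega$.

On $(-h_1,h_1)$ the function $\pi$ is constant, so every equilibrium state has $M=0$. For such a state $\Phi_{K,h}$ does not depend on $h$. This proves (b).

Let $h_1<h\le h_1+1$, and let $\rho$ be an ergodic equilibrium state. Its value of $\Phi_{K,h}$ exceeds $\pi(K,0)$. Therefore $t>0$ and
$$\omega(t)>\frac{K-K_0}{h_1+1}.$$
Since $\omega$ tends to zero at the origin, $t\ge t_0$ for some $t_0>0$ independent of $h$. Now (3) gives $M\ge(K-K_0)t_0/(h_1+1)$. Convexity extends this to larger $h$. ∎

**Theorem 2 (the flat boundary).** *For any ergodic $P$ with $p>0$ and any $K>0$,*
$$3pK\le h_2\le\frac{3K}{2-p}+\frac{\ln2}2 .$$
*For $|h|<h_2$, every equilibrium state satisfies*
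$$\sqrt{|M|}\le\frac1p-1+\frac{\ln2}{6pK}. \tag{8}$$

*Proof.* The lower bound follows from $h_2\ge h_*$. Let $\rho$ be ergodic and $h\ge0$. We have $d\ge0$ and $d\ge3(p-p_\sigma)$, so $3p-d\le3\min(p,p_\sigma)$. By Lemma 1,
$$\Phi_{K,h}(\rho)-\Phi_{\rm flat}\le(1-\mu)\ln2+6K\min(p,1-\mu)-2h(1-\mu^2). \tag{9}$$
The maximum of $\min(p,1-\mu)/(1-\mu^2)$ on $[0,1)$ is $1/(2-p)$. This gives the upper bound on $h_2$.

Inequality (9) also shows that
$$\Phi_{K,h}(\rho)>\Phi_{\rm flat}\quad\Longrightarrow\quad2h(1+\mu)<\ln2+6K. \tag{10}$$
Apply this to ergodic equilibrium states as $h\uparrow h_2$. Monotonicity of $M$ in $h$ and $h_2\ge3pK$ then give (8). ∎

For $\kappa=0$, Lemma 1 gives $p\ge s_0/\ln2>0.546$. For $\kappa>0$, $P$ maximizes the entropy plus $6\kappa p$, so $p$ is at least as large. The right side of (8) is therefore below $1$ for $K\ge1.3$, and **the transition at $h_2$ is first order** there.

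As an illustration, the CVM estimate $p=2/3$ of [8] would give $2K\le h_2\le2.25K+0.35$. Any intermediate phase would then have $M\le\frac14+O(1/K)$.

**Theorem 3 (the exact line).** *Let $P$ be $(\Delta,V)$-confined and $K>K_0$. Put*
$$a=\frac{h_*}{K-K_0},\qquad b=\frac{\frac12\ln2+3(1-p)K}{K-K_0}.$$
*If $\Delta b+2\sqrt{aV}<1$, then $h_1=h_2=h_*$ and, for all $h$,*
$$\pi(K,h)=\max\{\pi(K,0),\ 3K(1-2p)+2|h|\}.$$
*The system is frozen with $M=0$ for $|h|<h_*$, and completely flat for $|h|>h_*$. The hypothesis holds for all $\kappa\ge1$ and $K\ge2$.*

*Proof.* It suffices to show that $\pi(K,h_*)=\pi(K,0)$. Otherwise, an ergodic equilibrium state at $h_*$ has $\Phi$ larger than both $\pi(K,0)$ and $\Phi_{\rm flat}$. By (3), $M>0$ and $t<a\mu^2$. By (10) and $h_*\ge3pK$, we have $a\mu<b$. Lemma 4(b) then gives
$$1\le\Delta a\mu+2\sqrt{aV}\le\Delta b+2\sqrt{aV},$$
a contradiction. The description of the states below $h_*$ follows as in Theorem 1(b).

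Now let $\kappa\ge1$. The pure model at rigidity $-\kappa$ is our model with $K=\kappa$ and with every bond creased. That crease pattern folds the lattice onto one triangle. So Lemma 6 applies to $P$, with $\lambda<0.344$, and the sea of $\tau$ is mapped onto a single triangle. Take $\Delta=1$, and let $D(v)$ be the distance from $\varphi_\tau(v)$ to that triangle.

Fix a triangle at $v$. If $D(v)>0$, this triangle is enclosed by an outermost cluster, with $n$ vertices say. Then $v$ lies within a cycle of length at most $n$ that borders the sea. The isoperimetric inequality gives $D(v)\le n/2\pi$. By Lemma 2,
$$ED^2\le\frac1{4\pi^2}\sum_{n\ge6}n^3\lambda^n<0.02,\qquad1-p\le\sum_{n\ge6}\lambda^n<0.003 .$$
For $K\ge2$, (7) and Lemma 6 give $a<4.3$ and $b<0.26$. Hence $b+2\sqrt{aV}<0.85$. ∎

At $\kappa\ge1$ very few bonds are uncreased, but the criterion also covers stronger disorder. Start from the completely folded sheet and choose one of the three vertex sublattices at random. Independently with probability $\varepsilon$, reflect the image of each of its vertices across the opposite side of the triangle. The result is a folding contained in a rhombus, so $\Delta=\sqrt3$ and $V=0$. Also $1-p=\frac23\varepsilon(1-\varepsilon)\le\frac16$. Theorem 3 therefore applies for **every** $\varepsilon\in[0,1]$ when $K\ge10$.

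## 5. Other Models

Reference [8] also considers couplings $KJ_{ij}$ that do not come from a folding. In its model (2), $J_{ij}=\tau_i\tau_j$ with independent fair signs $\tau_i$. In its model (3), the $J_{ij}$ are themselves independent fair signs.

The CVM predicts that the overlap $Q=E\,J_{ij}\sigma_i\sigma_j$ tends to $18/32$ in model (2) and to $59/96$ in model (3) as $K\to\infty$. These values assume that locally optimal vertices can be assembled into a folding. They cannot.

**Proposition 7.** *In every stationary state, $Q<0.55$ in model (2) and $Q<0.50$ in model (3).*

*Proof.* Let $\beta>0$ and $z=\tanh\beta$. The disorder average of $\sum_\sigma\exp(\beta\sum J_{ij}\sigma_i\sigma_j)$ is the number of foldings times a factor $\cosh\beta$ per bond. In model (2) there is a further factor, the high-temperature loop sum of the honeycomb Ising model. Its logarithm per vertex of the triangular lattice is [17]
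$$\frac1{8\pi^2}\iint_{[0,2\pi]^2}\ln\big[1+3z^4-2z^2(1-z^2)(\cos k+\cos k'+\cos(k+k'))\big]\,dk\,dk'.$$
By concavity this is at most $\frac12\ln(1+3z^4)$.

Bound any one term of the sum over $\sigma$ by the whole sum, and use Jensen's inequality. This gives
$$3\beta Q\le s_0+3\ln\cosh\beta+\tfrac12\ln(1+3z^4),$$
without the last term in model (3). At $z=1/2$ we obtain $Q<0.545$ and $Q<0.493$ respectively. ∎

## 6. Discussion and Concluding Remarks

The stability of the frozen phase comes from a comparison of two orders. Infinite walls of density $t$ cost a free energy of order $t$, but on a subdiffusive crease pattern they release a projected area of only $o(t)$. A weak field therefore has no effect, and the sheet can leave the frozen phase only by a jump. For strongly creased sheets the jump goes directly to the flat state, on the line (7), which replaces the estimate $h\simeq2K$ of [8].

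Several questions remain open.

- For uniform disorder, we have proved that both plateaus exist and end in jumps when $K\ge1.3$, but not that $h_1=h_2$. An intermediate phase obeying (8) is not excluded.
- In that case the constants $c$ and $M_0$ are not explicit, and they could depend on the ergodic component.
- Our threshold $K_0$ lies well above the CVM value $0.166$. We have not determined the order of the zero-field freezing transition.
- We have not decided whether $M$ vanishes identically in the disordered phases at small field.

## References

[1] Y. Kantor and M. V. Jarić, Europhys. Lett. **11** (1990) 157.

[2] P. Di Francesco and E. Guitter, Europhys. Lett. **26** (1994) 455.

[3] R. J. Baxter, J. Math. Phys. **11** (1970) 784.

[4] P. Di Francesco and E. Guitter, Phys. Rev. E **50** (1994) 4418.

[5] E. N. M. Cirillo, G. Gonnella and A. Pelizzola, Phys. Rev. E **53** (1996) 1479.

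[6] C. Castelnovo, P. Pujol and C. Chamon, cond-mat/0310710.

[7] Y. Nishiyama, arXiv:1007.2013.

[8] P. Di Francesco, E. Guitter and S. Mori, Phys. Rev. E **55** (1997) 237; cond-mat/9607077.

[9] S. Mori and E. Guitter, cond-mat/9712034.

[10] J. Kondev and C. L. Henley, Nucl. Phys. B **464** (1996) 540.

[11] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50** (1976) 79.

[12] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62** (1978) 1.

[13] S. Sheffield, *Random Surfaces*, Astérisque **304** (2005).

[14] F. Ledrappier and P. Walters, J. London Math. Soc. **16** (1977) 568; for lattice actions, Y. Kifer, Probab. Theory Relat. Fields **103** (1995) 223.

[15] S. Barbieri, R. Gómez, B. Marcus and S. Taati, arXiv:1809.00078.

[16] B. Efron and C. Stein, Ann. Statist. **9** (1981) 586.

[17] R. M. F. Houtappel, Physica **16** (1950) 425.
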